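\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theo}[equation]{Theorem}
\newtheorem*{theor}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\cc}{\mathbf{c}}

\title{On the collapse of Funar's cubic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Cabanes and Marin showed that Funar's quotient $K_n$ of the
integral group ring of the braid group is finite for $n\geq 5$, and is killed
by a fixed power of $2$ for $n\geq 7$. Their proof uses ordinary and modular
character tables, a theorem of Assion, and a computer. We derive the result by
hand from the braid relations. The same method shows that $16K_n=0$ for $n\geq 7$.

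\section{Introduction}

Write $s_1,\dots,s_{n-1}$ for the Artin generators of the braid group $B_n$, and
$\Gamma_n$ for the quotient of $B_n$ in which $s_i^3=1$. In a search for link
invariants, L. Funar \cite{Fu} introduced the quotient $K_n$ ($n\geq 3$) of
$\Z\Gamma_n$ by the two-sided ideal generated by
$$
\cc=s_2s_1^2s_2+s_1s_2^2s_1+s_1^2s_2s_1+s_1s_2s_1^2+s_1^2s_2^2+s_2^2s_1^2+s_1+s_2,
$$
and proved that it is a finitely generated $\Z$-module. As observed in \cite{CM},
one has $\cc=\qq s_1$, where $\qq$ is the sum of the eight elements of the
quaternion subgroup $Q$ of $\Gamma_3$. So $K_n=\Z\Gamma_n/(\qq)$.

M. Cabanes and I. Marin \cite{CM} discovered that these rings collapse away from
the prime $2$. In characteristic other than $2$ and $3$, they inspect the ordinary
and $5$-modular character tables of $\Gamma_5$, a group of order $155{,}520$. In
characteristic $3$, they use the Brauer characters of $\mathrm{Sp}_4(3)$ and the
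absence of self-extensions of its $25$-dimensional simple module. They then pass to
$\mathrm{GU}_6(2)$ by a theorem of Assion \cite{As}, and examine the Brauer
characters of that group by computer. Marin \cite{Ma} extended the characteristic
$0$ argument to a deformation of $K_n$, and S. Orevkov \cite{Or} computed the
universal Markov trace on the $K_n$. We know of no other proof of the collapse.

\subsection{Statement of the main results}

We give a new proof of the main theorem of \cite{CM} (see Corollary \ref{cormain}).

\begin{theor}[Cabanes--Marin]\leavevmode
\begin{enumerate}
\item[(i)] For $n\geq 5$, the ring $K_n$ is finite.
\item[(ii)] For $n\geq 5$, the exponent of its additive group has the form $2^r3^s$.
\item[(iii)] For $n\geq 7$ this exponent is a power of $2$, and one power of $2$,
independent of $n$, kills all these $K_n$.
\end{enumerate}
\end{theor}

The proof assumes only the structure of the group $\Gamma_3$, of order $24$, and
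the standard properties of half and full twists. It does not even use the
finiteness of $\Gamma_5$. There are three short steps. When $6$ is invertible, we
evaluate the relation $\qq=0$ on the common eigenspaces of three commuting
conjugates of $s_1$. In characteristic $3$, we evaluate it on the coinvariants of a
$3$-subgroup of $\Gamma_4$, and find that the full twist on five strands has
cube $1$. On seven strands this produces relations $(x+y)^2=0$ which are
incompatible with each other.

A further calculation, which the theorem above does not need, makes (iii) explicit
(see Proposition \ref{prop16} and Remark \ref{remOr}).

\begin{theor}
For $n\geq 7$ one has $16K_n=0$.
\end{theor}

The bound $16$ also follows from a computation of several months of CPU time
reported in \cite[\S 4.5]{CM}. Orevkov's Markov trace shows that it is attained,
so the exponent equals $16$ for every $n\geq 7$.

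Some ingredients are taken from earlier work. Proposition \ref{propfunar} is
Funar's, and we prove it by the induction used in \cite[\S 4.1]{CM}. The element $t$
and the morphism $B_6\to\Gamma_5$ of Lemma \ref{lem5} appear in \cite[\S 2.1]{CM},
where they are checked by computer. The relation $z_5^3=1$ in characteristic $3$ is
also the turning point of \cite[\S 4.3]{CM}, where it comes from the Brauer table.
The subgroup $E$ of Lemma \ref{lem4} is classical: it comes from the kernel of
$B_4\to B_3$, described by Gassner and by Gorin and Lin (see \cite{Dl} for an
account and references).

\subsection{Open problems}

The method leaves two questions.
\begin{enumerate}
\item Does it also give the isomorphisms
$\F_3K_5\simeq\F_3K_6\simeq\mathrm{Mat}_{25}(\F_3[\Z/3\Z])$ of \cite[\S 4.3]{CM}?
These show that $7$ cannot be lowered in (iii), and we do not reprove them.
\item Is there an equally elementary proof that $8\neq 0$ in every $K_n$?
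\end{enumerate}

\subsection{Notations}

For a commutative ring $\Lambda$ we put $\Lambda K_n=\Lambda\otimes_\Z K_n$. An
element of $\Z\Gamma_m$ keeps its name in $\Z\Gamma_n$ and in $K_n$ for $n\geq m$.
None of these maps is assumed injective. The index $a$ always runs over $\{0,1,2\}$.

\section{Groups}

\subsection{The group $\Gamma_3$}

It is classical (see \cite{Co}) that
$\Gamma_3=Q\rtimes\langle s_1\rangle\simeq \mathrm{SL}_2(\F_3)$. Its center is
generated by the involution $z=(s_1s_2)^3=(s_1^{-1}s_2)^2$, and
$\Gamma_3/\langle z\rangle$ is the alternating group $\mathfrak A_4$. The six
elements of order $4$ of $Q$ are the conjugates of $s_1^{-1}s_2$ and
$s_1s_2^{-1}$ under $\langle s_1\rangle$.

Call a pair $(x,y)$ of elements of $\Gamma_n$ \emph{standard} if it is
simultaneously conjugate to $(s_1,s_2)$. The pairs $(s_i,s_{i+1})$ and
$(s_{i+1},s_i)$ are standard. For a standard pair, let $z(x,y)=z(y,x)=(x^{-1}y)^2$
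and $\qq(x,y)$ be the corresponding conjugates of $z$ and $\qq$. Then $\qq(x,y)=0$
in $K_n$, and
\begin{gather}
\qq(x,y)=1+z(x,y)+\sum_a x^a\,(x^{-1}y+xy^{-1})\,x^{-a},\label{eqq}\\
y^{-1}=z(x,y)\,x^{-1}yx^{-1},\qquad
y^{\pm1}x^{\mp1}y^{\pm1}=z(x,y)\,x^{\pm1}.\label{eqz}
\end{gather}

The element $s_1$ has four conjugates in $\Gamma_3$, namely $s_1$ and the
$s_1^as_2s_1^{-a}$. Let $C_+$ be their sum and $C_-$ the sum of their inverses.
Both are central in $\Z\Gamma_3$. If $x\neq y$ are two of these conjugates, then
\begin{equation}\label{eqC}
s_1^{\pm1}\qq=(1+z)\,C_\pm,\qquad s_1\qq=(1+z)(x^{-1}+y^{-1})^2 .
\end{equation}
Indeed, $s_1Q$ is the preimage of a class of four $3$-cycles in $\mathfrak A_4$.
The four terms of $C_+$ map onto this class, and so do
$x,\ y,\ x^{-1}y^{-1},\ y^{-1}x^{-1}$. The case of $C_-$ follows by inversion.

\subsection{The groups $\Gamma_4$ and $\Gamma_5$}

Recall that the half twist of $B_k$ conjugates $s_i$ to $s_{k-i}$, and that the full
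twist $z_k=(s_1\cdots s_{k-1})^k$ is central in $B_k$. From
$z_{k+1}=z_k\,s_k\cdots s_2s_1^2s_2\cdots s_k$ we get
$z_k^{-1}z_{k+1}=s_k\,z_{k-1}^{-1}z_k\,s_k$. Since $s_k$ commutes with $z_{k-1}$
and $z_{k+1}$, this gives
\begin{equation}\label{eqtwist}
z_{k-1}z_{k+1}=(z_ks_k)^2=(s_kz_k)^2 .
\end{equation}
In $\Gamma_n$ we have $z_2=s_1^{-1}$ and $z_3=z$. We put
$$
\zeta=z_4,\qquad s_3'=zs_3z,\qquad t=z_5^2\,\zeta^{-1}.
$$

\begin{lemma}\label{lem4} The following hold in $\Gamma_4$.
\begin{enumerate}
\item[(i)] The elements $s_1,s_3,s_3'$ commute, and $\zeta=s_1s_3s_3'$. In
particular $\zeta^3=1$.
\item[(ii)] For $r\in\{s_1,s_3,s_3'\}$ the pair $(r,s_2)$ is standard. Conjugation
by $z(r,s_2)$ fixes $r$ and exchanges the other two elements.
\item[(iii)] There is a finite normal $3$-subgroup $E$ containing $\zeta$ and
$s_1^{-1}s_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=3$, (\ref{eqtwist}) reads $s_1^{-1}\zeta=s_3's_3=s_3s_3'$, whence (i). Part
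(ii) is clear for $r=s_1$. The half twist of $B_4$ exchanges $s_1$ and $s_3$, and
fixes $s_2$, $\zeta$, hence $s_3'$. This gives the case $r=s_3$, and conjugating by
$z$ gives the case $r=s_3'$.

For (iii), let $g=s_1^{-1}s_3$, $h=s_2gs_2^{-1}$ and $E=\langle g,h,\zeta\rangle$.
The braid relations give
$$
s_1hs_1^{-1}=s_1(s_2s_3s_2^{-1})s_1^{-1}s_2^{-1}
=s_1(s_3^{-1}s_2s_3)s_1^{-1}s_2^{-1}=g^{-1}h,
$$
and (i) gives $zgz=g^{-1}\zeta$. So, modulo the central element $\zeta$, conjugation
by $z$ inverts $g$ and its $\Gamma_3$-conjugates $h$ and $g^{-1}h$. Hence $g$ and
$h$ commute modulo $\zeta$, and $|E|$ divides $27$. We have seen that $s_1$ and $z$
normalize $E$. So does $s_2$, because by (\ref{eqz})
$s_2hs_2^{-1}=s_2^{-1}gs_2=zs_1^{-1}hs_1z$. Finally $s_3=s_1g$.
\end{proof}

\begin{lemma}\label{lem5} The following hold in $\Gamma_5$.
\begin{enumerate}
\item[(i)] The element $t$ commutes with $s_1,s_2,s_3$. There is an inner
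automorphism $\sigma$ sending $(s_1,s_2,s_3,s_4,t)$ to $(t,s_4,s_3,s_2,s_1)$.
\item[(ii)] One has $z_5^6=1$, the element $z':=\sigma(z)$ equals $z_5^3z$, and
$\sigma(s_3')=s_3'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. For $k=4$, (\ref{eqtwist}) reads
$(\zeta s_4)^2=(s_4\zeta)^2=zz_5$, and this element commutes with $\zeta$ and $s_4$.
Hence
$$
s_4\zeta^{-1}s_4=(s_4\zeta)(\zeta s_4)
=(zz_5)^2\,(\zeta^{-1}s_4^{-1})(s_4^{-1}\zeta^{-1})=z_5^2\,\zeta^{-1}s_4\zeta^{-1},
$$
that is, $s_4ts_4=ts_4t$. So $s_5\mapsto t$ extends $B_5\to\Gamma_5$ to a morphism
$B_6\to\Gamma_5$. We take for $\sigma$ the conjugation by the image of the half twist
of $B_6$.

Now $z_5^6=t^3\zeta^3=1$, and
$z'=(t^{-1}s_4)^2=z_5^{-4}(\zeta s_4)^2=z_5^3z$. As $z_5$ is central,
$\sigma(s_3')=z's_3z'=s_3'$.
\end{proof}

\section{Algebras}

\subsection{First results}

\begin{prop}[Funar]\label{propfunar}
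Let $n\geq2$, and let $A_m$ be the image of $\Z\Gamma_m$ in $K_{n+1}$. Then
$K_{n+1}=A_n+A_ns_nA_n+A_ns_n^{-1}A_n$. Consequently every $K_n$ is a finitely
generated $\Z$-module.
\end{prop}

\begin{proof}
Let $U_i=\Z+\Z s_i+\Z s_i^{-1}$. By (\ref{eqq}), the elements of $Q$ other than $z$
lie in $U_1U_2U_1$, and so does $z$ because $\qq=0$. Thus $K_3=U_1U_2U_1$, which is
the case $n=2$. By conjugation, $U_nU_{n-1}U_n\subset U_{n-1}U_nU_{n-1}$. For
$n\geq3$ we have $A_n=A_{n-1}U_{n-1}A_{n-1}$ by induction, and $U_n$ commutes with
$A_{n-1}$. So $U_nA_nU_n\subset A_nU_nA_n$. Hence $A_nU_nA_n$ is a subring, and it
contains all the generators.
\end{proof}

If $k$ is a field and $V$ is a $kK_n$-module, we let $V^+=\{v\in V\mid zv=v\}$.

\begin{lemma}\label{lemplus}
Assume $n\geq5$ and $\operatorname{char}k\neq2$. If $V^+=0$, then $V=0$.
\end{lemma}

\begin{proof}
On $V$ we have $z=-1$, so $s_3'=s_3$. Conjugating by $z(s_3,s_2)$ gives $s_1=s_3$.
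Then $s_4$ commutes with $s_3$, and the braid relation forces $s_3=s_4$. So
$\qq(s_3,s_4)$ acts as $8$, and also as $0$.
\end{proof}

\subsection{Characteristic distinct from $2$ and $3$}

Let $\Lambda$ be a commutative ring containing $1/3$ and a root $\omega$ of
$X^2+X+1$. For $\alpha,\beta,\gamma\in\{1,\omega,\omega^2\}$, let
$\pi_{\alpha\beta\gamma}\in\Lambda K_4$ be the projector on the common eigenspace
where $(s_1,s_3,s_3')=(\alpha,\beta,\gamma)$. These $27$ idempotents are orthogonal
and have sum $1$.

\begin{lemma}\label{lemweights} Let $\pi=\pi_{\alpha\beta\gamma}$.
\begin{enumerate}
\item[(i)] If $\alpha,\beta,\gamma$ are pairwise distinct, then $\pi=0$.
\item[(ii)] If $\alpha\neq\beta=\gamma$, then $2(1+z)\pi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\pi s_2\pi$ and $P'=\pi s_2^{-1}\pi$. Let $r\in\{s_1,s_3,s_3'\}$ have
eigenvalue $\rho$ on $\pi$. By (\ref{eqq}), the relation $\pi\,\qq(r,s_2)\,\pi=0$ reads
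\begin{equation}\label{eqsand}
\pi+\pi\,z(r,s_2)\,\pi+3(\rho^{-1}P+\rho P')=0 .
\end{equation}
By Lemma \ref{lem4}(ii), the second term vanishes if the other two eigenvalues differ.
In case (i), adding the three relations (\ref{eqsand}) therefore gives $3\pi=0$.

In case (ii), $z$ commutes with $\pi$, and $P'=\alpha zP$ by (\ref{eqz}). For $r=s_1$
we get $3(1+z)P=-\alpha(1+z)\pi$. For $r=s_3$ we get
$\pi+3(\beta^{-1}+\alpha\beta z)P=0$. Multiplying this by $1+z$ yields
$$
0=(1-\alpha/\beta-\beta/\alpha)(1+z)\pi=2(1+z)\pi. \qedhere
$$
\end{proof}

\begin{theo}\label{theo23}
If $k$ is a field of characteristic other than $2$ and $3$, then $kK_n=0$ for $n\geq5$.
\end{theo}

\begin{proof}
We may assume that $n=5$ and that $k$ is algebraically closed. Suppose that $V$ is a
simple $kK_5$-module. It is finite dimensional, so $z_5^2$ acts as a scalar $\kappa$,
with $\kappa^3=1$. The subspace $Y=\{v\in V^+\mid s_1v=\kappa v\}$ is stable under
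$t$ and $s_4$.

Let $v\in Y$. The product $t\,s_3\,s_3'=\sigma(\zeta)=z_5^2s_1^{-1}$ fixes $v$. Three
cube roots of unity with product $1$ are either equal or pairwise distinct. So Lemma
\ref{lemweights}(i), transported by $\sigma$, gives $tv=s_3v=s_3'v$. In particular
$v=\sum_\beta\pi_{\kappa\beta\beta}v$. Each term is fixed by $z$, so by Lemma
\ref{lemweights}(ii) only the term $\beta=\kappa$ survives. Thus $t$ acts on $Y$ as the
scalar $\kappa$. By the braid relation so does $s_4$. Then $\qq(t,s_4)$ acts on $Y$
as $8$, whence $Y=0$.

Now $Q$ acts on $V^+$ through the Klein group $Q/\langle z\rangle$, with no nonzero
fixed vector since $\qq=0$. So $V^+$ is the direct sum of the eigenspaces of the three
nontrivial characters of this group, and $s_1$ permutes them cyclically. If $V^+$ were
nonzero, every cube root of unity would be an eigenvalue of $s_1$ on it. As $Y=0$,
we get $V^+=0$, which contradicts Lemma \ref{lemplus}.
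\end{proof}

\subsection{Characteristic $3$}

\begin{theo}\label{theo3}\leavevmode
\begin{enumerate}
\item[(i)] In $\F_3K_5$ one has $z_5^3=1$, and therefore $z'=z$.
\item[(ii)] $\F_3K_n=0$ for $n\geq7$.
\end{enumerate}
\end{theo}

\subsubsection{Case $n=5$}

We have $(z_5^3-1)(z_5+1)^3=z_5^6-1=0$. So it suffices to show that the central
element $z_5+1$ is invertible, that is, that the ring $R=\F_3K_5/(z_5+1)$ is zero.

Let $A$ be the image of $\F_3\Gamma_4$ in $R$, and $I$ the ideal of $A$ generated by the
$g-1$ for $g\in E$. Since $E$ is a normal $3$-subgroup, $I$ is nilpotent. Consider the
$A$-bimodule
$$
M=R/(IR+RI).
$$
If $M=0$, then $R=\sum_{i+j=N}I^iRI^j$ for all $N$, so $R=0$. We thus have to prove
that $M=0$.

Write $[X]$ for the class of $X\in R$, and put $m_0=[1]$, $m_1=[s_4]$. These two
classes commute with $\Gamma_3$. On either side of $M$, the element $\zeta$ acts as $1$
and $s_3$ acts as $s_1$. In $R$, (\ref{eqtwist}) gives
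$s_4\zeta=-z\zeta^{-1}s_4^{-1}$, hence
\begin{equation}\label{eqmove}
[s_4\zeta X]=-z[s_4^{-1}X]\quad(X\in R),\qquad\text{and in particular}\quad
[s_4^{-1}]=-zm_1 .
\end{equation}
By Proposition \ref{propfunar}, $m_0$ and $m_1$ generate the bimodule $M$.

Take the class of the relation $\qq(s_3,s_4)=0$. The three terms of the sum over $a$ in
(\ref{eqq}) have the same class, so they contribute $0$, and $[z(s_3,s_4)]=-m_0$. By
(\ref{eqz}) it follows that $[s_4^{\pm1}s_3^{\mp1}s_4^{\pm1}]=-s_1^{\pm1}m_0$.
Together with (\ref{eqmove}) and the braid relation, this gives the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
X & 1 & s_3 & s_3^{-1} & \zeta s_3\\ \hline
{[s_4Xs_4^{-1}]} & m_0 & m_1 & -zm_1 & zs_1^{-1}m_0\\
{[s_4Xs_4]} & -zm_1 & s_1^{-1}m_1 & -s_1m_0 & -zm_1
\end{array}
$$
Both maps $X\mapsto[s_4Xs_4^{\pm1}]$ commute with left and right multiplication by
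$\Gamma_3$. We apply them to the relation $s_3^{-1}\qq s_3=0$. We have
$s_3^{-1}s_2s_3=s_2s_3s_2^{-1}$, and
$s_3^{-1}zs_3=s_3^{-1}s_3'z=s_1^{-1}\zeta s_3z$ by Lemma \ref{lem4}(i). So this
relation is
$$
1+s_1^{-1}(\zeta s_3)z+
\sum_a s_1^a\bigl(s_1^{-1}s_2\,s_3\,s_2^{-1}+s_1s_2\,s_3^{-1}s_2^{-1}\bigr)s_1^{-a}=0 .
$$

Under the first map the sum over $a$ again has three equal terms, and we obtain
$(1+s_1)m_0=0$. As $(1+s_1)^3=2$, this means that $m_0=0$.

For the second map, note that
$\sum_a s_1^a(s_2s_1^{-1}s_2^{-1})s_1^{-a}=C_--s_1^{-1}$. We obtain
$\bigl(-z-s_1^{-1}+s_1^{-1}(C_--s_1^{-1})\bigr)m_1=0$. The annihilator $J$ of $m_1$ in
$\F_3\Gamma_3$ is a two-sided ideal containing $\qq$, and in $\F_3\Gamma_3/J$ we now have
$$
zs_1+s_1^{-1}=C_--1 .
$$
Summing over the four conjugates of $s_1$ gives $zC_+=3C_--4=-1$. Since $(1+z)C_+=0$ by
(\ref{eqC}), we get $z=-1$. Then $s_1^{-1}-s_1=C_--1$ is central, and so is its square
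$s_1+s_1^{-1}-2$. Hence $s_1$ is central, $s_1=s_2$, and $8=\qq=0$ in $\F_3\Gamma_3/J$.
So $1\in J$ and $m_1=0$. This proves (i). \qed

\subsubsection{Case $n\geq7$}

Let $V$ be an $\F_3K_7$-module. By Lemma \ref{lemplus} it suffices to show that
$V^+=0$. This subspace is stable under $\zeta,z_5,s_4,s_5,s_6$, and all equalities
below are between operators on $V^+$.

The four conjugates of $t$ under $\sigma(\Gamma_3)=\langle t,s_4\rangle$ are $s_4$ and
the $s_4^ats_4^{-a}$. Their inverses, multiplied by $z_5^2$, are
$$
f=z_5^2s_4^{-1},\qquad x_a=s_4^a\,\zeta\,s_4^{-a},
$$
and all four have cube $1$. By (i) we have $z'=1$ on $V^+$. So the images under $\sigma$
of the identities (\ref{eqC}) give
$$
x_0+x_1+x_2=-f,\qquad x_0^2+x_1^2+x_2^2=-f^2,\qquad (x_0+x_1)^2=0 .
$$

Conjugation by $d=s_5s_4s_6s_5$ exchanges $s_4$ and $s_6$. Since $\zeta$ commutes with
$s_5$ and $s_6$, the element
$$
w=d\,\zeta\,d^{-1}=s_5\,x_1\,s_5^{-1}
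$$
commutes with $s_4$. Conjugating $(x_0+x_1)^2=0$ by $s_5$, and then by $s_4^a$, gives
$(x_a+w)^2=0$ for each $a$. We add these three relations. As $3w^2=0$, the result is
$fw+wf+f^2=0$, which in characteristic $3$ says that $w-f$ anticommutes with $f$. But
$f^3=1$, so $w-f=-(w-f)$, and $w=f$.

Now $f$ lies in $\Gamma_5$, so $w=f$ commutes with $s_6$. Conjugating by $d^{-1}$, we
see that $\zeta$ commutes with $s_4$. Thus $x_1=x_0=\zeta$ and
$4\zeta^2=(x_0+x_1)^2=0$, so $V^+=0$. Hence $\F_3K_7=0$, and (ii) follows. \qed

\subsection{The rings $K_n$ as $\Z$-modules}

\begin{coro}\label{cormain}
For $n\geq5$ the ring $K_n$ is finite, of exponent $2^r3^s$ for some $r,s$. The
exponent of $K_7$ is a power of $2$, and it kills $K_n$ for all $n\geq7$.
\end{coro}

\begin{proof}
Let $n\geq5$. The abelian group $K_n$ is finitely generated by Proposition
\ref{propfunar}, and $K_n/pK_n=0$ for every prime $p\geq5$ by Theorem \ref{theo23}. So
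it is finite, and its order has no prime factor other than $2$ and $3$. By Theorem
\ref{theo3}, the order of $K_7$ is prime to $3$. Finally, an integer which is zero in
$K_7$ is zero in $K_n$ for $n\geq7$, since $K_7\to K_n$ is a morphism of unital rings.
\end{proof}

This completes the proof of the theorem of Cabanes and Marin.

\subsection{A finer result on the exponent}

\begin{prop}\label{prop16}
One has $16=0$ in $K_5[1/3]$. Consequently $16K_n=0$ for $n\geq7$.
\end{prop}

\begin{proof}
The second assertion follows from the first and Corollary \ref{cormain}. Let
$\Lambda=\Z[1/3,\omega]$, which is free over $\Z[1/3]$. The ring $\Lambda K_5$ is a
product of three factors, according to the value of $z_5^2$. They are permuted
transitively by the automorphism $s_i\mapsto\omega s_i$, which fixes $\qq$ and
multiplies $z_5^2$ by $\omega$. So we may work in the factor where $z_5^2=1$.

There $s_1s_3s_3't=1$, and we write $\pi_{\alpha\beta\gamma\delta}$ for
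$\pi_{\alpha\beta\gamma}$, where $\delta=(\alpha\beta\gamma)^{-1}$ is the eigenvalue of
$t$. By Lemmas \ref{lem4} and \ref{lem5}, conjugation realizes every permutation of the
four indices. By Lemma \ref{lemweights}(i), a nonzero $\pi_{\alpha\beta\gamma\delta}$
thus has at most two distinct indices. It is therefore conjugate to $\pi_{1\mu\mu\mu}$,
$\pi_{\mu\mu^2\mu\mu^2}$ or $\pi_{1111}$, with $\mu\in\{\omega,\omega^2\}$. We show that
$16$ kills each of these.

In each case let $\alpha$ be the first index, $p=\frac13\sum_a\alpha^{-a}s_1^a$ and
$T=3\alpha^{-1}ps_2p$. The element $T$ commutes with $p$, $z$ and $t$, and
$3\alpha\,ps_2^{-1}p=zT$ by (\ref{eqz}). Expanding the middle factor $p$ in $T^2$ and
using (\ref{eqz}), we find $T^2=zT+T+3zp$. Together with $p\qq p=0$, this gives
\begin{equation}\label{eqT}
(1+z)(p+T)=0,\qquad T^2=(2z-1)p .
\end{equation}
We also put $y=z(s_3,s_2)$.

\smallskip
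\emph{Case $\pi=\pi_{1\mu\mu\mu}$.} No other nonzero projector has the same first and
last indices, so $\pi$ commutes with $T$, as well as with $z$. For $r=s_3$,
(\ref{eqsand}) reads $(\mu^{-1}+\mu z)T\pi=-\pi$. Squaring gives $(2z-1)^2\pi=\pi$, that
is, $4(1-z)\pi=0$. As $2(1+z)\pi=0$ by Lemma \ref{lemweights}(ii), we get $8\pi=0$.

\smallskip
\emph{Case $\pi=\pi_{\mu\mu^2\mu\mu^2}$.} In the same way $T$ commutes with
$\pi+z\pi z$. Moreover $\pi z\pi=0$, and $y$ commutes with $\pi$. Put $S=\pi T\pi$ and
$S'=\pi zT\pi$. Then (\ref{eqT}) gives $S+S'=-\pi$ and $S^2+S'^2=-\pi$, while (\ref{eqz})
for the pair $(s_3,s_2)$ gives $S'=\mu yS=\mu Sy$. Hence $(1+\mu y)S=-\pi$ and
$\mu S^2=\pi$. So $(1+\mu y)^2\pi=\mu\pi$, that is, $2(1-y)\pi=0$. Conjugating Lemma
\ref{lemweights}(ii) by $z(s_3',s_2)$ gives $2(1+y)\pi=0$. Thus $4\pi=0$.

\smallskip
\emph{Case $\pi=\pi_{1111}$.} Here $\pi$ is fixed by $\sigma$ and commutes with $T$, $z$,
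$y$. Comparing (\ref{eqsand}) for $r=s_1$ and $r=s_3$ gives $z\pi=y\pi$. Hence
$z'\pi=y'\pi$, where $y'=\sigma(y)=z(s_3,s_4)$, and so $zz'\pi=yy'\pi$. The element
$zz'=z_5^3$ has square $1$. The element $yy'$ has odd order, because shifting indices
conjugates it to $zy$, which lies in $E$. Therefore $z'\pi=z\pi$.

The projector $e=\pi+\sum_\mu\pi_{\mu\mu\mu1}$ on the eigenspace $t=1$ commutes with
$\Gamma_3$. Let $\varepsilon$ be $8$ or $2(1+z')$. By the first case and $\sigma$, we have
$\varepsilon\pi_{\mu\mu\mu1}=0$. So $\varepsilon\pi=\varepsilon e$ commutes with
$\Gamma_3$. It is fixed under multiplication by $s_1$, hence by all of $\Gamma_3$. For
$\varepsilon=8$ this gives $8z\pi=8\pi$. For $\varepsilon=2(1+z')$ it gives
$2(1+z)T\pi=6(1+z)\pi$, so $8(1+z)\pi=0$ by (\ref{eqT}). Thus $16\pi=0$.
\end{proof}

\begin{remark}\label{remOr}\rm
Orevkov proved with a computer (\cite{Or}, Corollary 2.5 of the arXiv version) that the
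universal Markov trace on $\varinjlim K_n$ sends $1$ to the class of $1$ in
$$
\Z[u,v]/(16,\ 4u^2+4v,\ 4v^2+4u,\ F),\qquad F=u^3+v^3+uv-3 .
$$
If $8$ vanished in this ring then, $F$ being primitive, $2$ would belong to the ideal
$(4,u^2+v,v^2+u,F)$. Evaluation at $u=v=-1$ modulo $4$ rules this out. So $8\neq0$ in
every $K_n$, and the exponent of $K_n$ is exactly $16$ for all $n\geq7$. Nothing else
in this paper depends on that computation.
\end{remark}

\begin{thebibliography}{CM}

\bibitem[As]{As} J. Assion, \emph{Einige endliche Faktorgruppen der Zopfgruppen},
Math. Z. {\bf 163} (1978), 291--302.

\bibitem[CM]{CM} M. Cabanes, I. Marin, \emph{On ternary quotients of cubic Hecke
algebras}, Comm. Math. Phys. {\bf 314} (2012), 57--92; arXiv:1010.1465.

\bibitem[Co]{Co} H. S. M. Coxeter, \emph{Factor groups of the braid group}, Proc. Fourth
Canadian Math. Congress (Banff, 1957), Univ. of Toronto Press, 1959, 95--122.

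\bibitem[Dl]{Dl} E. Dlugie, \emph{Braid groups and Burnside groups}, arXiv:2607.13316.

\bibitem[Fu]{Fu} L. Funar, \emph{On the quotients of cubic Hecke algebras}, Comm. Math.
Phys. {\bf 173} (1995), 513--558.

\bibitem[Ma]{Ma} I. Marin, \emph{The cubic Hecke algebra on at most 5 strands}, J. Pure
Appl. Algebra {\bf 216} (2012), 2754--2782.

\bibitem[Or]{Or} S. Yu. Orevkov, \emph{Markov traces on the Funar algebra}, Comm. Math.
Phys. {\bf 344} (2016), 371--396; arXiv:1206.0765.

\end{thebibliography}

\end{document}
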